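\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dil}{\operatorname{dil}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newenvironment{Dem}[1][Proof]{\par\smallskip\noindent\textbf{\textsf{#1 --}} }{\hfill$\rhd$\par\medskip}

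\begin{document}
\title{The exact regularity threshold for rough flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much spatial regularity each level of a rough driver needs in order to generate a flow. Let $p\geq1$ and $N=\lfloor p\rfloor$. The equation is well-posed for all $p$-rough drivers whose $k$-th level is of class $\mcC^{1+\rho_k}$ if and only if $k+(N+1-k)\rho_k\geq p$ for every $k\leq N$. This holds in every Banach space of dimension at least two, with all endpoints included. Bailleul and Riedel assumed $2\leq p<3$, $V\in\mcC^{2+\rho}$, $W\in\mcC^{1+\rho}$ and $\rho>p/3$. In their setting the exact condition is $V\in\mcC^{(p+1)/2}$ and $W\in\mcC^{p-1}$. As an application, a rough differential equation is well-posed, whatever the value of $p$, when its vector fields and their brackets of length at most $\lfloor p\rfloor$ are of class $\mcC^2_b$.
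\end{abstract}

\maketitle

\section*{Introduction}

The price of an irregular signal in Lyons' theory \cite{Lyo98} is paid in derivatives of the vector fields. An equation driven by a $p$-rough path is well-posed when they are $\mathrm{Lip}^\gamma$ with $\gamma>p$. Davie \cite{Dav08} reached the endpoint $\gamma=p$ for $p<3$ and gave examples of non-uniqueness below it. Friz and Victoir \cite{FV10} treated the endpoint for all $p$, in finite dimension.

Bailleul and Riedel \cite{BR} replaced the pair formed by the signal and the vector fields by a single object, a rough driver. For $2\leq p<3$, it consists of a time-dependent vector field $V$ and of a second vector field $W$ that plays the role of an area. Building on \cite{B15}, they proved that a driver with $V\in\mcC^{2+\rho}$ and $W\in\mcC^{1+\rho}$ generates a unique flow of H\"older homeomorphisms if $\rho>p/3$. Related non-linear theories were developed by Nualart and Xia \cite{NX} and by Coghi and Nilssen \cite{CN}, with three derivatives on the first level. Brault and Lejay \cite{BL} gave general criteria for an approximate flow to produce a Lipschitz flow, and Lejay \cite{Lej} worked out expansions of arbitrary order. Nilssen and Vean \cite{NV} recently solved transport equations driven by $p$-rough vector fields with $\lfloor p\rfloor+1$ derivatives. Signals whose components have different time regularities are studied in \cite{Gyu}.

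In view of these works, one expects the optimal assumption to be $V\in\mcC^p$ and $W\in\mcC^{p-1}$, with one derivative lost at each further level. We show that this guess is right for the last level only. For $2\leq p<3$ the threshold on $V$ is $\mcC^{(p+1)/2}$. For arbitrary $p$ and $N=\lfloor p\rfloor$, the threshold on level $k$ is
$$
\mcC^{1+\frac{p-k}{N+1-k}},
$$
so that \emph{two derivatives on each level always suffice}. Existence, uniqueness and continuity of the It\^o map hold at the threshold. Above it, the flow consists of diffeomorphisms. Lowering the regularity of a single level below its threshold destroys uniqueness.

The reason is that Chen's relation already says that the brackets of weight at most $N$ are regular, and Taylor expansions do not see this cancellation. We use instead a Baker--Campbell--Hausdorff formula whose remainder is estimated in a Lipschitz-type seminorm, with no derivative of order higher than two. It is proved by cutting commutators of flows into smaller commutators. That regular brackets can compensate for irregular vector fields is a familiar theme: see Doss \cite{Dos} and Sussmann \cite{Sus} for commuting fields in stochastic equations, and Rampazzo and Sussmann \cite{RS} for commuting Lipschitz fields. A dyadic splitting of a commutator is also the key step in the work of Bianchini and Talamini \cite{BT} on Sobolev vector fields. We use the four-point estimates of \cite{Dav08,BL} and Davie's induction over time scales, and our counterexample is a variation on his.

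Rough drivers of arbitrary order are defined in Section \ref{SecRough}, where the main result, Theorem \ref{ThmMain}, is stated. Section \ref{SecBCH} contains the composition estimate, Section \ref{SecSewing} the construction of the flow, and Section \ref{SecSharp} the counterexample. Applications are given in Section \ref{SecAppl}. An additional estimate, needed only at the threshold when $p$ is an integer, is proved in the Appendix.

\medskip

\noindent\textbf{\textsf{Notations.}} The following conventions are in force throughout.
\begin{itemize}
\item $E$ is a real Banach space. For $0<\rho\leq1$, the space $\mcC^{1+\rho}$ consists of the bounded maps $E\to E$ with bounded and $\rho$-H\"older Fr\'echet derivative. The space $\mcC^{1+0}$ consists of the bounded Lipschitz maps. The supremum norm is written $\|\cdot\|$.
\item $e^X$ is the time one map of the vector field $X$, and $[X,Y]:=DY\,X-DX\,Y$.
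\item We fix $p\geq1$, $N:=\lfloor p\rfloor$, exponents $\rho_1,\dots,\rho_{N-1}\in(0,1]$ and $\rho_N\in[0,1]$, and we set
$$
\sigma:=\min_{1\leq k\leq N}\big\{k+(N+1-k)\rho_k\big\}\leq N+1,\qquad \alpha:=\frac{N+1}{p}>1.
$$
\item A flow is a family of maps $(\varphi_{ts})_{0\leq s\leq t\leq T}$ with $\varphi_{tt}=\Id$ and $\varphi_{tu}\circ\varphi_{us}=\varphi_{ts}$.
\end{itemize}

\section{Rough drivers and rough flows}\label{SecRough}

\subsection{Rough drivers}

Let $\g=\g_1\oplus\dots\oplus\g_N$ be a finite dimensional graded Lie algebra, endowed with a norm. Elements of $\g_k$ are said to have weight $k$, and brackets of weight greater than $N$ vanish. The Baker--Campbell--Hausdorff product $u*v=u+v+\frac12[u,v]+\cdots$ turns $\g$ into a group. The dilation $\dil_\lambda$, which multiplies $\g_k$ by $\lambda^k$, is an automorphism.

A \textbf{representation of size $\delta$} is a linear map $\pi$ from $\g$ to vector fields on $E$ such that
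\begin{align*}
\|\pi u\|_{\mcC^{1+\rho_k}}&\leq\delta^k|u| &&\text{for }u\in\g_k,\\
\pi[u,v]&=[\pi u,\pi v] &&\text{for }u\in\g_i,\ v\in\g_j,\ i+j\leq N.
\end{align*}
Nothing is required of $[\pi u,\pi v]$ when $i+j>N$. Note that $\pi\circ\dil_\lambda$ has size $\lambda\delta$.

Let $\mathfrak f$ be the free Lie algebra on generators $\sfa_k,\sfb_k$ of weight $k$, $1\leq k\leq N$, truncated above weight $N$. Set $\sfa=\sum_k\sfa_k$ and $\sfb=\sum_k\sfb_k$.

\begin{definition}
A \textbf{rough driver} of regularity $(p;\rho_1,\dots,\rho_N)$ is a family of vector fields $\bfL=(L^1_{ts},\dots,L^N_{ts})_{0\leq s\leq t\leq T}$ with the following property. There is a constant $K$ such that, for all $s\leq u\leq t$, some representation $\pi$ of $\mathfrak f$ of size $K(t-s)^{1/p}$ satisfies
$$
\pi\sfa_k=L^k_{us},\qquad \pi\sfb_k=L^k_{tu},\qquad \pi\big((\sfa*\sfb)_k\big)=L^k_{ts}\qquad(1\leq k\leq N).
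$$
The least such $K$ is denoted by $\|\bfL\|$. We write $L_{ts}:=\sum_kL^k_{ts}$.
\end{definition}

For $2\leq p<3$, write $\bfL=(V,W)$. The only bracket involved is $[\sfa_1,\sfb_1]$, and the definition says exactly that
$$
V_{ts}=V_{us}+V_{tu},\qquad W_{ts}=W_{us}+W_{tu}+\tfrac12[V_{us},V_{tu}],
$$
$$
\|V_{ts}\|_{\mcC^{1+\rho_1}}\leq C(t-s)^{1/p},\qquad \|W_{ts}\|_{\mcC^{1+\rho_2}}\leq C(t-s)^{2/p}.
$$
A $(p,\rho)$-rough driver in the sense of \cite{BR} is therefore a driver of regularity $(p;1,\rho)$.

For $p\geq3$, the definition asks that each bracket of weight at most $N$ in the fields $L^k_{us},L^k_{tu}$ be as regular as the level of the same weight. This is what gives a meaning to Chen's relation $L_{ts}=L_{us}*L_{tu}$. The requirement is automatic in the classical scale, where $L^k_{ts}$ is of order $(t-s)^{k/p}$ in $\mathrm{Lip}^{\gamma+1-k}$ for some $\gamma\geq p$. One can then take $\rho_k=\min(1,\gamma-k)$, which gives $\sigma\geq p$.

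\subsection{Rough flows}

As in \cite{B15,BR}, solutions are defined by comparison with the maps
$$
\mu_{ts}:=e^{L_{ts}}.
$$

\begin{definition}
A path $y$ is a \textbf{solution path} if $\sup_{0\leq t-s\leq h}|y_t-\mu_{ts}(y_s)|=o(h)$ as $h\to0$. A flow $\varphi$ is a \textbf{solution flow} to the equation
\begin{equation}\label{EqRDE}
d\varphi=\bfL(\varphi\,;dt)
\end{equation}
if $\sup_{0\leq t-s\leq h}\|\varphi_{ts}-\mu_{ts}\|=o(h)$.
\end{definition}

We shall see that, when $\sigma\geq p$, the remainder is then automatically of order $(t-s)^\alpha$. Up to a multiplicative constant, this is the remainder used in \cite{BR}.

\begin{thm}\label{ThmMain}
\begin{enumerate}
\item[(a)] Assume $\sigma\geq p$. For every rough driver, exactly one solution path starts from any given point at any given time, and \eqref{EqRDE} has a unique solution flow $\varphi$. It consists of homeomorphisms of $E$. Given $K$, there are constants $C,\kappa>0$, depending only on $p,(\rho_k),T,K$, such that for all drivers $\bfL,\bfL'$ of norm at most $K$, all $s\leq t$ and all $|x-y|\leq1$,
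$$
\|\varphi_{ts}-\mu_{ts}\|\leq C(t-s)^\alpha,\qquad \big|\varphi_{ts}^{\pm1}(x)-\varphi^{\pm1}_{ts}(y)\big|\leq C|x-y|^\kappa,
$$
$$
\|\varphi_{ts}-\varphi'_{ts}\|\leq C\sup_{u\leq v}\|L_{vu}-L'_{vu}\|^\kappa.
$$
\item[(b)] If $\sigma>p$, the maps $\varphi_{ts}$ are diffeomorphisms, and the maps $\varphi_{ts}^{\pm1}-\Id$ are bounded in $\mcC^{1+\kappa}$ for some $\kappa>0$.
\item[(c)] If $\sigma<p$ and $\dim E\geq2$, there is a rough driver for which several solution paths start from the same point. Equation \eqref{EqRDE} then has several solution flows, and none of them consists of continuous maps.
\end{enumerate}
\end{thm}

For $2\leq p<3$, the condition $\sigma\geq p$ reads
$$
\rho_1\geq\frac{p-1}{2}\qquad\text{and}\qquad\rho_2\geq p-2.
$$
In particular, the drivers of \cite{BR} generate a unique flow, made of diffeomorphisms, in the whole range $\rho>p-2$ in which they were defined. We make no claim about the best value of $\kappa$. In particular, we do not recover the local Lipschitz estimates for the It\^o map that are known for smoother drivers.

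\section{Composing flows of vector fields}\label{SecBCH}

For $0<r\leq1/e$ and $f:E\to E$, set
$$
[f]_r:=\sup_{x,y}\frac{|f(x)-f(y)|}{|x-y|\vee r},\qquad \Lambda:=\log(1/r)\geq1.
$$
This seminorm increases to $\Lip f$ as $r\downarrow0$, and
\begin{equation}\label{EqSemi}
[f]_r\leq 2\|f\|/r,\qquad [f\circ g]_r\leq[f]_r\,\big([g]_r\vee1\big).
\end{equation}
The first inequality is the reason for introducing $r$: it will allow us to start inductions at very small scales from estimates in supremum norm. When $\sigma\geq N$, set
$$
\psi(\delta):=\begin{cases}\delta^\sigma&\text{if }\sigma>N,\\ \delta^N\big(1+\delta^{1/2}\Lambda\big)&\text{if }\sigma=N.\end{cases}
$$
This section is devoted to the following estimate.

\begin{prop}\label{PropBCH}
Assume $\sigma\geq N$. Let $\pi$ be a representation of $\g$ of size $\delta\leq1$, and let $u,v$ range over a bounded subset of $\g$. Then the map $R:=e^{\pi v}\circ e^{\pi u}-e^{\pi(u*v)}$ satisfies
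$$
\|R\|\leq C\delta^{N+1},\qquad [R]_r\leq C\psi(\delta),
$$
with $C$ independent of $\pi$, $\delta$ and $r$.
\end{prop}

\subsection{First order estimates}

Let $\delta\leq1$. Set $\omega^i_\delta(\ep):=\sum_{k\geq i}\delta^k\ep^{\rho_k}$, with $\ep^0:=1$, and $\omega_\delta:=\omega^1_\delta$. The exponent $\sigma$ enters through the inequality
\begin{equation}\label{EqSigma}
\omega_\delta^i(\delta^j)\leq N\delta^\sigma\qquad\text{if }i+j>N.
\end{equation}
It holds because $j\geq N+1-k$ for every $k\geq i$.

Say that a map $f$ is \emph{of order $i$} if $\|f\|\leq C\delta^i$ and
$$
|f(x)-f(y)-f(x')+f(y')|\leq C\delta^i|x-y-x'+y'|+C\omega^i_\delta\big(|x-x'|\vee|y-y'|\big)\,|x'-y'|
$$
for all $x,y,x',y'$. In that case $\Lip f\leq C\delta^i$, and for any maps $g,g'$
\begin{equation}\label{EqFour}
[f\circ g-f\circ g']_r\leq C\delta^i[g-g']_r+C\omega^i_\delta\big(\|g-g'\|\big)[g']_r.
\end{equation}

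A sum $X=\sum_{k\geq i}X_k$ with $\|X_k\|_{\mcC^{1+\rho_k}}\leq C\delta^k$ is of order $i$. This follows from the mean value formula for the terms with $\rho_k>0$, and from the triangle inequality if $\rho_N=0$. By Gr\"onwall's lemma, $e^{tX}-\Id$ is of order $i$ as well for $|t|\leq1$.

Call $g$ a \emph{$\delta$-map} if $g-\Id$ is of order $1$. A composition of a bounded number of $\delta$-maps is a $\delta$-map. For $\delta$-maps $g,h$ and arbitrary maps $f,f'$, we get from \eqref{EqSemi} and \eqref{EqFour}
\begin{equation}\label{EqComp}
\begin{split}
\|g\circ f\circ h-g\circ f'\circ h\|&\leq(1+C\delta)\|f-f'\|,\\
[g\circ f\circ h-g\circ f'\circ h]_r&\leq(1+C\delta)[f-f']_r+C\omega_\delta\big(\|f-f'\|\big)[f']_r.
\end{split}
\end{equation}

\begin{lem}\label{LemFirst}
Let $X$ and $Y$ be vector fields of orders $i$ and $j$, with $i+j>N$. Then, whatever the value of $\sigma$, the map $R:=e^X\circ e^Y-e^{X+Y}$ satisfies $\|R\|\leq C\delta^{N+1}$ and $[R]_r\leq C\delta^\sigma$.
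\end{lem}

\begin{Dem}
We compare both maps with $P:=e^X+e^Y-\Id$. With $k_X:=e^X-\Id$, we have
$$
e^X\circ e^Y-P=k_X\circ e^Y-k_X.
$$
This map satisfies both bounds, by \eqref{EqSigma} and \eqref{EqFour}.

Next set $g_t:=e^{t(X+Y)}$. Gr\"onwall's lemma gives $\|g_t-e^{tX}\|\leq C\delta^j$ for $t\in[0,1]$. With \eqref{EqSigma} and \eqref{EqFour}, it then gives $[g_t-e^{tX}]_r\leq C(\delta^j+\delta^\sigma)$. The symmetric bounds hold for $g_t-e^{tY}$. It remains to apply \eqref{EqSigma} and \eqref{EqFour} to
$$
e^{X+Y}-P=\int_0^1\Big\{\big(X\circ g_t-X\circ e^{tX}\big)+\big(Y\circ g_t-Y\circ e^{tY}\big)\Big\}\,dt.
$$
\end{Dem}

We shall often use the following elementary fact. If non-negative numbers satisfy $x_n\leq q(1+\ep_n)x_{n+1}+y_n$, then for $n<n'$
\begin{equation}\label{EqRec}
q^nx_n\leq\exp\Big(\sum_{n\leq l<n'}\ep_l\Big)\Big(q^{n'}x_{n'}+\sum_{n\leq l<n'}q^ly_l\Big).
\end{equation}

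\begin{lem}\label{LemDoubling}
Assume $\sigma\geq N$. Fix $\lambda\in(0,1)$ and $m\leq N$, and set $\delta_n=\lambda^n\delta$, $q=\lambda^{-m}$. Let $F_n$ be maps such that $q^n\|F_n\|\to0$ and
\begin{align*}
\|F_n\|&\leq q(1+C\delta_n)\|F_{n+1}\|+C\delta_n^{N+1},\\
[F_n]_r&\leq q(1+C\delta_n)[F_{n+1}]_r+C\omega_{\delta_n}\big(\|F_{n+1}\|\big)+C\psi(\delta_n).
\end{align*}
Then $\|F_0\|\leq C\delta^{N+1}$. If $m<\sigma$, then also $[F_0]_r\leq C\psi(\delta)$.
\end{lem}

\begin{Dem}
Letting $n'\to\infty$ in \eqref{EqRec} gives $\|F_n\|\leq C\delta_n^{N+1}$ for all $n$. By \eqref{EqSigma}, the last two terms of the second inequality are then at most $C\psi(\delta_n)\leq C\lambda^{n\sigma}\psi(\delta)$. As $q^n[F_n]_r\to0$ by \eqref{EqSemi}, we can apply \eqref{EqRec} again.
\end{Dem}

\subsection{Words}

A word is a finite sequence $w=u_1\cdots u_n$ of elements of $\g$, called letters. Its value and its associated map are
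$$
\overline w:=u_1*\dots*u_n,\qquad\theta_\pi(w):=e^{\pi u_n}\circ\dots\circ e^{\pi u_1}.
$$
We identify $(su)(tu)$ with $((s+t)u)$, and the letter $0$ with the empty word $\emptyset$. This changes neither $\overline w$ nor $\theta_\pi(w)$, and words then form a group. We write $\sfc(w,w'):=w^{-1}w'^{-1}ww'$. Dilations act on words letter by letter.

All the words below have bounded length and bounded letters, and constants may depend on these bounds. Write $w\approx w'$ if, for all $\delta\leq1$, all $\pi$ of size $\delta$ and all $r$,
$$
\|\theta_\pi(w)-\theta_\pi(w')\|\leq C\delta^{N+1},\qquad[\theta_\pi(w)-\theta_\pi(w')]_r\leq C\psi(\delta).
$$
By \eqref{EqSigma} and \eqref{EqComp}, this relation is preserved under multiplication by a word on either side.

Fix a homogeneous basis $e_1,\dots,e_M$ of $\g$, ordered by non-decreasing weight. The letters $te_l$ are called \emph{basic}, and so are words made of them. Every $u\in\g$ is the value of a unique \emph{normal word}
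$$
\sfn(u)=(t_1e_1)\cdots(t_Me_M).
$$
The $t_l$ are the usual coordinates of the second kind. They are polynomials in $u$, with linear part the linear coordinates of $u$. If $u$ has no component of weight less than $m$, then $\sfn(u)$ has no letter of weight less than $m$, and its letters of weight $m$ add up to $u_m$. The map $\sfn$ commutes with dilations.

\begin{Dem}[Proof of Proposition \ref{PropBCH}]
\textbf{Step 1: exchanging two basic letters.} We prove the following statement by downward induction on $m$.
\begin{equation}\tag{$P_m$}
\sfc(\xi,\eta)\approx\sfn\big(\overline{\sfc(\xi,\eta)}\big)\quad\text{for all basic letters $\xi,\eta$ whose weights add up to at least $m$.}
\end{equation}
Statement $(P_{N+1})$ follows from Lemma \ref{LemFirst}. Let $2\leq m\leq N$ and assume $(P_{m+1})$.

Call a basic word \emph{high} if all its letters have weight at least $m$. Since $\xi\eta=\eta\xi\,\sfc(\xi,\eta)$, we can exchange a high letter with any basic letter, at the price of inserting letters of weight greater than both. This has two consequences.
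\begin{enumerate}
\item[(i)] If $h$ is high and $g$ is basic, then $g^{-1}hg$ is equivalent to a high word with the same value.
\item[(ii)] A high word is equivalent to the normal word with the same value.
\end{enumerate}
For (i), conjugate one letter at a time. For (ii), move the letters along the first basis vector that occurs to the left, merge them, and proceed to the next basis vector. Only letters further down the basis are created. The process therefore stops after a bounded number of exchanges, with bounded letters.

Let now $\xi,\eta$ be basic letters of weights $i,j$, with $i+j=m$. Set
$$
c:=\sfc(\xi,\eta),\qquad h:=\sfn(\overline c),\qquad\sfd:=ch^{-1}.
$$
The word $h$ is high, and we have to show that $\sfd\approx\emptyset$. In any group,
$$
\sfc(ab,e)=b^{-1}\sfc(a,e)\,b\;\sfc(b,e),\qquad\sfc(a,be)=\sfc(a,e)\;e^{-1}\sfc(a,b)\,e.
$$
Hence there are words $g_\nu$ in $\xi,\eta$ such that
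\begin{equation}\label{EqSplit}
\dil_2c=\sfc\big(\xi^{2^i},\eta^{2^j}\big)=\prod_{\nu=1}^{2^m}g_\nu^{-1}c\,g_\nu.
\end{equation}
Substitute $c=\sfd h$, and move the conjugates of $h$ to the right by conjugating the other factors. This gives the exact identity
$$
\dil_2\sfd=\Big(\prod_{\nu=1}^{2^m}\tilde g_\nu^{-1}\sfd\,\tilde g_\nu\Big)h',\qquad h':=\Big(\prod_{\nu=1}^{2^m}g_\nu^{-1}hg_\nu\Big)(\dil_2h)^{-1},
$$
for some basic words $\tilde g_\nu$. The words $\sfd$ and $\dil_2\sfd$ have value $0$, so $h'$ has value $0$. By (i) and (ii), $h'\approx\emptyset$. Thus
\begin{equation}\label{EqKey}
\dil_2\sfd\approx\prod_{\nu=1}^{2^m}\tilde g_\nu^{-1}\sfd\,\tilde g_\nu.
\end{equation}

Fix $\pi$ of size $\delta$. Set $\pi_n:=\pi\circ\dil_{2^{-n}}$, which has size $\delta_n=2^{-n}\delta$, and
$$
F_n:=\theta_{\pi_n}(\sfd)-\Id=\theta_{\pi_{n+1}}(\dil_2\sfd)-\Id.
$$
Apply \eqref{EqKey} to $\pi_{n+1}$, and delete the $2^m$ occurrences of $\sfd$ one at a time with the help of \eqref{EqComp}. What is left is the empty word. We obtain the two inequalities of Lemma \ref{LemDoubling}, with $\lambda=1/2$ and $q=2^m$.

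We check that $2^{mn}\|F_n\|\to0$. The fields $X=\pi_n\xi$ and $Y=\pi_n\eta$ have H\"older derivatives, since $i,j<N$. The map $k_X=e^X-\Id$ satisfies $k_X=X+o(\delta_n^i)$ and $Dk_X=DX+o(\delta_n^i)$ uniformly, and likewise for $Y$. So
$$
e^Y\circ e^X-e^X\circ e^Y=(k_Y\circ e^X-k_Y)-(k_X\circ e^Y-k_X)=[X,Y]+o(\delta_n^m).
$$
Composing on the right with $e^{-Y}\circ e^{-X}$, we get $\theta_{\pi_n}(c)=\Id+[X,Y]+o(\delta_n^m)$. On the other hand, $\theta_{\pi_n}(h)=\Id+\pi_n[\xi,\eta]+O(\delta_n^{m+1})$. Since $\pi_n[\xi,\eta]=[X,Y]$, we have $\|F_n\|=o(\delta_n^m)$.

Lemma \ref{LemDoubling} now gives $\sfd\approx\emptyset$, unless $m=N=\sigma$. In that case it still gives the bound in supremum norm. Hence, for every $\pi$ of size $\delta$,
\begin{equation}\label{EqTop}
\big\|\theta_\pi(c)-\Id-\pi[\xi,\eta]\big\|\leq C\delta^{N+1}.
\end{equation}
Lemma \ref{LemCritical} in the Appendix deduces from \eqref{EqTop} that $[\theta_\pi(c)-\Id]_r\leq C\psi(\delta)$. As $\Lip(\theta_\pi(h^{-1})-\Id)\leq C\delta^N$, we again have $\sfd\approx\emptyset$. This proves $(P_m)$.

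By $(P_2)$, any two basic letters can be exchanged. The sorting argument of (ii) then shows that \emph{two basic words with the same value are equivalent}.

\smallskip
\textbf{Step 2: general letters.} We claim that $(u)\approx\sfn(u)$ for $u$ in a bounded subset of $\g$. By Lemma \ref{LemFirst}, the components of $u$ along the basis vectors of weight $N$ can be split off one at a time. These components are central. In view of Step 1, we may thus assume that $u_N=0$ and $N\geq2$.

Set $\lambda:=2^{-1/(N-1)}$. Since $u_N=0$, we have $2^{-n}u=\dil_{\lambda^n}v_n$ for a bounded sequence $(v_n)$. Define
$$
F_n:=e^{2^{-n}\pi u}-\theta_\pi\big(\sfn(2^{-n}u)\big).
$$
Step 1 gives $\sfn(v_n)\approx\sfn(v_n/2)\,\sfn(v_n/2)$, while $(v_n)=(v_n/2)(v_n/2)$ exactly. Apply these relations to the representation $\pi\circ\dil_{\lambda^n}$ and use \eqref{EqComp}. We obtain the inequalities of Lemma \ref{LemDoubling} with $q=2$, that is, with $m=N-1<\sigma$. Both maps in the definition of $F_n$ equal $\Id+2^{-n}\pi u+O(4^{-n})$, so $2^n\|F_n\|\to0$. The claim follows.

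Finally, $(u)(v)\approx\sfn(u)\,\sfn(v)\approx\sfn(u*v)\approx(u*v)$, which is the statement of the proposition.
\end{Dem}

\section{From approximate flows to flows}\label{SecSewing}

After a linear change of time, we may assume that $\|\bfL\|\leq1$. Let $s\leq u\leq t\leq s+1$ and $\delta=(t-s)^{1/p}$. The maps $\mu_{us},\mu_{tu},\mu_{ts}$ are $\delta$-maps. If $\sigma\geq p$, Proposition \ref{PropBCH} gives
\begin{align}
\|\mu_{tu}\circ\mu_{us}-\mu_{ts}\|&\leq C(t-s)^\alpha,\label{EqLoc0}\\
[\mu_{tu}\circ\mu_{us}-\mu_{ts}]_r&\leq C\psi(\delta).\label{EqLoc1}
\end{align}
For a partition $\Pi=\{s=t_0<\dots<t_n=t\}$, set
$$
\mu_\Pi:=\mu_{t_nt_{n-1}}\circ\dots\circ\mu_{t_1t_0},\qquad R_\Pi:=\mu_\Pi-\mu_{ts}.
$$

\begin{lem}\label{LemSewing}
There are constants $c,C>0$ such that the following holds for $t-s\leq1$ and every partition $\Pi$ of $[s,t]$.
\begin{enumerate}
\item[(i)] If \eqref{EqLoc0} holds, then $\|R_\Pi\|\leq C(t-s)^\alpha$, and every solution path satisfies $|y_t-\mu_{ts}(y_s)|\leq C(t-s)^\alpha$.
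\item[(ii)] If $\sigma>p$ and $t-s\leq c$, then $\Lip R_\Pi\leq C(t-s)^{\sigma/p}$.
\item[(iii)] If $\sigma\geq p$ and $|x-y|\leq1/e$, then $|\mu_\Pi(x)-\mu_\Pi(y)|\leq C|x-y|^{1-C(t-s)}$.
\end{enumerate}
\end{lem}

\begin{Dem}
Fix an integer $J$ and set $\delta_n=2^{-n/p}$. Let $A_n$ and $B_n$ be the suprema of $\|R_\Pi\|$ and $[R_\Pi]_r$ over all partitions with at most $J$ points of intervals of length at most $2^{-n}$. Repeated use of \eqref{EqLoc0} gives $A_n\leq C_J2^{-n\alpha}$.

Given such a partition of $[s,t]$, pick consecutive points $u<u'$ of it with $u\leq\frac{s+t}2\leq u'$. Let $\Pi'$ and $\Pi''$ be the induced partitions of $[s,u]$ and $[u',t]$, and set $g:=\mu_{tu'}\circ\mu_{u'u}$. Then
\begin{equation}\label{EqDecomp}
R_\Pi=R_{\Pi''}\circ\mu_{u'u}\circ\mu_{\Pi'}+\big(g\circ\mu_{\Pi'}-g\circ\mu_{us}\big)+\big(g\circ\mu_{us}-\mu_{ts}\big).
\end{equation}
Hence $A_n\leq2(1+C\delta_n)A_{n+1}+C2^{-n\alpha}$. By \eqref{EqRec}, $A_n\leq C2^{-n\alpha}$ with $C$ independent of $J$. For a solution path, splitting at the midpoint gives the same recursion for $\sup_{t-s\leq2^{-n}}|y_t-\mu_{ts}(y_s)|$, and this quantity is $o(2^{-n})$. This proves (i).

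Assume now that $\sigma\geq p$. By (i) we have $B_n\leq C2^{-n\alpha}/r$. We estimate the three terms of \eqref{EqDecomp} by \eqref{EqSemi}, \eqref{EqComp} and \eqref{EqLoc1}, and note that $\omega_{\delta_n}(A_{n+1})\leq C\delta_n^\sigma$. This gives
$$
B_n\leq2\big(1+C\delta_n+CB_{n+1}\big)B_{n+1}+C\psi(\delta_n).
$$
Suppose that
\begin{equation}\label{EqBoot}
\sum_{l>n}B_l\leq1,
\end{equation}
which is true for $n$ large. Then \eqref{EqRec} applies, with a bounded exponential factor.
\begin{itemize}
\item If $\sigma>p$, we let $n'\to\infty$ and get $B_n\leq C_12^{-n\sigma/p}$.
\item If $\sigma=p$, we choose $n'$ with $n'-n\leq C\Lambda$ and $2^{-n'(\alpha-1)}\leq r$, so that $2^{n'}B_{n'}\leq C$. As $2^l\psi(\delta_l)\leq1+\delta_l^{1/2}\Lambda$, we get $B_n\leq C_12^{-n}\Lambda$.
\end{itemize}
The constant $C_1$ does not depend on $n$, $r$ or $J$. By downward induction on $n$, these bounds propagate \eqref{EqBoot} as long as $C_12^{-n}\leq1$ in the first case, and $C_12^{-n}\Lambda\leq1$ in the second. Letting $r\to0$ in the first case gives (ii).

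In both cases, $[\mu_\Pi]_r\leq C$ whenever $(t-s)\Lambda\leq c$. For general $t-s\leq1$, cover $[s,t]$ by at most $1+(t-s)\Lambda/c$ intervals of length at most $c/\Lambda$. The steps of $\Pi$ can be grouped into at most twice as many consecutive blocks, each of which either lies in one of these intervals or is a single step. By \eqref{EqSemi},
$$
[\mu_\Pi]_r\leq C^{1+(t-s)\Lambda}=C\,r^{-(t-s)\log C}.
$$
Taking $r=|x-y|$ gives (iii).
\end{Dem}

\begin{Dem}[Proof of Theorem \ref{ThmMain}, (a) and (b)]
Fix $\beta\in(1/\alpha,1)$. By Lemma \ref{LemSewing}(iii), there is $h_*\in(0,c]$ such that the maps $\mu_\Pi$ are uniformly $\beta$-H\"older at bounded distances when $t-s\leq h_*$. We work first on such an interval. Let $\Pi=\{t_i\}$ be a partition of it, and let $y_0,\dots,y_n$ be any points of $E$. Comparing the images of $y_{i+1}$ and of $\mu_{t_{i+1}t_i}(y_i)$ under the remaining steps, we see that
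\begin{equation}\label{EqTele}
|y_{i+1}-\mu_{t_{i+1}t_i}(y_i)|\leq\ep_i\leq C\ \text{ for all }i\quad\Longrightarrow\quad|y_n-\mu_\Pi(y_0)|\leq C\sum_i\ep_i^\beta.
\end{equation}

\emph{Existence and uniqueness.} If $\Pi'$ refines $\Pi$, then Lemma \ref{LemSewing}(i) and \eqref{EqTele} give $\|\mu_{\Pi'}-\mu_\Pi\|\leq C|\Pi|^{\alpha\beta-1}$, where $|\Pi|$ is the mesh. So $\mu_\Pi$ converges uniformly, as $|\Pi|\to0$, to a map $\varphi_{ts}$. This map inherits the bounds of Lemma \ref{LemSewing}. The flow property passes to the limit by equicontinuity, and we extend $\varphi$ to long intervals by composition. This is a solution flow, and its trajectories are solution paths.

For an arbitrary solution path, Lemma \ref{LemSewing}(i) and \eqref{EqTele} give $|y_t-\mu_\Pi(y_s)|\leq C|\Pi|^{\alpha\beta-1}$. Thus $y_t=\varphi_{ts}(y_s)$, which proves both uniqueness statements.

\emph{Inverse.} The family $\check L^k_{ts}:=-L^k_{T-s,T-t}$ is a rough driver of comparable norm. To see this, compose the representations with the automorphism of $\mathfrak f$ given by $\sfa_k\mapsto-\sfb_k$, $\sfb_k\mapsto-\sfa_k$, which sends $\sfa*\sfb$ to $-(\sfa*\sfb)$. The iterated compositions associated with $\check\bfL$ are the maps $\mu_\Pi^{-1}$. By equicontinuity, their limit is the inverse of $\varphi_{ts}$. So the inverse maps enjoy the same estimates as $\varphi$.

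\emph{Dependence on the driver.} Let $\ep:=\sup\|L_{vu}-L'_{vu}\|$, which we may assume to lie in $(0,1]$. Then $\|\mu_{vu}-\mu'_{vu}\|\leq C\ep$. Apply \eqref{EqTele} to the trajectories of $\varphi$ and of $\varphi'$, on a uniform partition with $n$ steps. We get
$$
\|\varphi_{ts}-\varphi'_{ts}\|\leq Cn\,(n^{-\alpha}+\ep)^\beta.
$$
The choice $n=\lceil\ep^{-1/\alpha}\rceil$ gives the bound $C\ep^{\beta-1/\alpha}$. On long intervals, all the H\"older estimates follow by composing a bounded number of maps. This proves (a).

\emph{Differentiability.} Assume $\sigma>p$, so that $\rho:=\min_k\rho_k>0$. By Lemma \ref{LemSewing}(ii), the maps $\varphi_{vu}$ with $v-u\leq h_*$ are uniformly Lipschitz. Take the uniform partition of $[s,t]$ with $n$ steps, fix $x$ and $|v|\leq1$, and set
$$
x_i=\varphi_{t_is}(x),\qquad v_i=\varphi_{t_is}(x+v)-x_i,\qquad M_i=D\mu_{t_{i+1}t_i}(x_i).
$$
Lemma \ref{LemSewing}(ii) gives
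$$
v_{i+1}=M_iv_i+z_i,\qquad|z_i|\leq C\big(n^{-\sigma/p}+|v|^\rho\big)|v|.
$$
Let $Q$ be the largest norm of a product $M_{l-1}\cdots M_i$ with $i\leq l$. Start the above recursion from $x_i+v$ at time $t_i$, solve it, and let $v\to0$. We obtain $Q\leq C+CQn^{1-\sigma/p}$, so $Q\leq C$ for $n$ large. With $J_n:=M_{n-1}\cdots M_0$, it follows that
$$
|\varphi_{ts}(x+v)-\varphi_{ts}(x)-J_nv|\leq C\big(n^{1-\sigma/p}+n|v|^\rho\big)|v|.
$$
Letting $v\to0$ shows that $J_n$ converges to some operator $J$, with $|J_n-J|\leq Cn^{1-\sigma/p}$. Taking $n$ of order $|v|^{-\rho/2}$, we get
$$
|\varphi_{ts}(x+v)-\varphi_{ts}(x)-Jv|\leq C|v|^{1+\kappa}
$$
for some $\kappa>0$, uniformly in $x$. So $\varphi_{ts}$ has a bounded $\kappa$-H\"older derivative. Composition and time reversal complete the proof of (b).
\end{Dem}

\section{Below the threshold}\label{SecSharp}

The obstruction comes from the interaction of level $k$ with level $N+1-k$, on which Chen's relation puts no constraint.

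\begin{Dem}[Proof of Theorem \ref{ThmMain}, (c)]
A plane is complemented in $E$, so we may take $E=\RR^2$, with coordinates $(z,y)$. The time horizon can be adjusted by a linear change of time. Choose $k$ such that $k+j\rho_k<p$, where $j:=N+1-k$. Then choose $\rho\in(\rho_k,1)$ with $k+j\rho<p$.

Let $\phi,\chi\in C_c^\infty(\RR)$, with $\phi$ odd, $\phi(u)=u$ on $[-1,1]$ and $\chi=1$ on $[0,1]$. Define
$$
f(z,y):=\chi(z)\,z^{1+\rho}\,\phi(y/z)\ \text{ for }z>0,\qquad f(z,y):=0\ \text{ for }z\leq0.
$$
This function has compact support, is smooth away from the origin, and is homogeneous of degree $1+\rho$ near the origin. So it is of class $\mcC^{1+\rho}$. It equals $z^\rho y$ for $|y|\leq z\leq1$.

\emph{The driver.} For $n\geq1$, set
$$
\delta_n=2^{-n},\qquad M_n=\big\lceil j\log2\cdot\delta_n^{-k-j\rho}\big\rceil,\qquad\ell_n=\frac{j\log2}{M_n\delta_n^{j\rho}}\leq\delta_n^k.
$$
During \emph{stage $n$}, a planar path $(\zeta,\gamma)$ runs $M_n$ times around the rectangle
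$$
(0,0)\to(\delta_n^j,0)\to(\delta_n^j,\ell_n)\to(0,\ell_n)\to(0,0),
$$
covering each side at constant speed in time $\delta_n^p$. The durations $4M_n\delta_n^p$ are summable, because $k+j\rho<p$. Let stage $n$ occupy the interval $[T_{n+1},T_n]$, where $T_n:=\sum_{l\geq n}4M_l\delta_l^p$. Set $T:=T_1$ and $\zeta_0=\gamma_0=0$.

Within stage $n$ we have $|\zeta_t-\zeta_s|\leq\min(\delta_n^j,\delta_n^{j-p}|t-s|)\leq|t-s|^{j/p}$. As $\zeta$ vanishes at the ends of each stage, it is $\frac jp$-H\"older on $[0,T]$. In the same way, $\gamma$ is $\frac kp$-H\"older. Set
$$
L^j_{ts}:=(\zeta_t-\zeta_s)\,\partial_z,\qquad L^k_{ts}:=(\gamma_t-\gamma_s)\,f\partial_y.
$$
If $j=k$, we take the sum of these two fields. All other levels are zero. Each level is additive in time, and all brackets of weight at most $N$ vanish, since $j+k=N+1$. So $\bfL$ is a rough driver of the required regularity.

By Lemma \ref{LemFirst}, the flows of the two fields can be split and exchanged with errors $O((t-s)^\alpha)$ in supremum norm. Hence \eqref{EqLoc0} holds, and Lemma \ref{LemSewing}(i) applies.

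\emph{Solution paths.} On $[s,T]$ with $s>0$, the driver is Lipschitz in time. There, the solution paths are exactly the solutions of the ordinary differential equation
\begin{equation}\label{EqODE}
\dot z=\dot\zeta,\qquad\dot y=f(z,y)\,\dot\gamma.
\end{equation}
The constant in Lemma \ref{LemSewing}(i) does not depend on the starting time. So every continuous path on $[0,T]$ that solves \eqref{EqODE} on $(0,T]$ is a solution path, with a uniform remainder $C(t-s)^\alpha$.

One such path is $(\zeta,0)$. Along $z=\zeta$, each loop of stage $n$ multiplies $y$ by $\exp(\ell_n\delta_n^{j\rho})=2^{j/M_n}$, as long as $|y|\leq\delta_n^j$. Stage $n$ therefore takes $y=\delta_{n+1}^j$ monotonically to $y=\delta_n^j$. This defines a solution $\bar y$ on $(0,T]$, with $\bar y_{T_n}=\delta_n^j$, which tends to $0$ at time $0$. Thus $(\zeta,0)$, $(\zeta,\bar y)$ and $(\zeta,-\bar y)$ are three solution paths started from the origin.

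\emph{Solution flows.} The solutions of \eqref{EqODE} started from a given point at time $s>0$ are equicontinuous, by the uniform remainder bound. Letting $s\to0$ along a subsequence, we obtain a solution path started from that point at time $0$. Select one such path for each point to define $\varphi_{t0}$, and use the flow of \eqref{EqODE} for $s>0$. Every selection gives a solution flow, so there are several.

Finally, trajectories of the scalar equation for $y$ along $z=\zeta$ cannot cross on $(0,T]$. For any solution flow, the second coordinate of $\varphi_{T0}(0,y)$ is therefore at least $2^{-j}$ if $y>0$, and at most $-2^{-j}$ if $y<0$. So $\varphi_{T0}$ is discontinuous.
\end{Dem}

For $2\leq p<3$, the case $k=1$ gives an example in which $W_{ts}$ is constant in space, and the case $k=2$ gives one in which $V_{ts}$ is. No amount of smoothness on one level can make up for a deficit on the other.

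\section{Application: equations with regular brackets}\label{SecAppl}

\begin{cor}
Let $\mathbf X$ be a weak geometric $\frac1p$-H\"older rough path over $\RR^m$, and let $V_1,\dots,V_m$ be vector fields on $\RR^d$. Assume that, for $1\leq k\leq N$, all their iterated brackets of length $k$ belong to $\mcC^{1+\rho_k}$, with $\rho_k\geq\frac{p-k}{N+1-k}$. Then the equation $dy=\sum_iV_i(y)\,d\mathbf X^i$, understood in the log-ODE sense of Section \ref{SecRough}, satisfies the conclusions of Theorem \ref{ThmMain}(a). It generates a flow of diffeomorphisms if all these inequalities are strict, and in particular if the brackets of length at most $N$ are of class $\mcC^2_b$.
\end{cor}

\begin{Dem}
By mollification, the Jacobi identity holds in the sense of distributions for $C^1$ vector fields. So the map sending the $i$-th generator to $V_i$ extends to a representation $\pi_V$ of the free step-$N$ nilpotent Lie algebra on $m$ generators. Set $L^k_{ts}:=\pi_V((\log\mathbf X_{ts})_k)$. Compose $\pi_V$ with the morphism defined on $\mathfrak f$ by $\sfa_k\mapsto(\log\mathbf X_{us})_k$ and $\sfb_k\mapsto(\log\mathbf X_{tu})_k$. The result has size $C(t-s)^{1/p}$. By Chen's relation, $\bfL$ is a rough driver, and Theorem \ref{ThmMain} applies.
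\end{Dem}

\begin{example}
On $\RR^2$, take $V_1=\partial_x$ and $V_2=(g(y)\sin x+h(y))\,\partial_y$, with $g,h\in\mcC^{1+\rho}$. Then $[V_1,V_2]=g(y)\cos x\,\partial_y$ is as regular as $V_2$, while $[V_2,[V_1,V_2]]$ is in general only $\rho$-H\"older. For $2\leq p<3$, the equation is well-posed as soon as $\rho\geq\frac{p-1}2$. For Brownian rough paths this allows $g,h\in\mcC^{3/2+\ep}$.
\end{example}

\begin{remark}
In \cite{BR}, a local martingale velocity field of class $\mcC^{2,\delta}$, whose local characteristic satisfies suitable regularity and decay assumptions, is lifted to a $(p,\rho)$-rough driver with $\rho<\delta$ and $p>2$. Its piecewise linear approximations are shown there to converge in probability as rough drivers. The restriction $\delta>2/3$ in the resulting Wong--Zaka\"i theorem comes from the condition $\rho>p/3$. Whenever these approximations converge for some $\rho\geq p-2$, Theorem \ref{ThmMain} shows that their flows converge to the rough flow, uniformly and in probability. This condition is compatible with every $\delta>0$.
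\end{remark}

\section{Appendix}

We prove the estimate left aside in Step 1 of the proof of Proposition \ref{PropBCH}. When $m=N=\sigma$, the recursion of Lemma \ref{LemDoubling} loses a factor $\Lambda$, which the argument of Section \ref{SecSewing} could not absorb. We recover most of it by averaging in the direction of the bracket.

\begin{lem}\label{LemCritical}
Assume $\sigma=N$. Let $\xi,\eta$ be bounded basic letters of weights $i,j$, with $i+j=N$, and assume that $c=\sfc(\xi,\eta)$ satisfies \eqref{EqTop} for all representations. Then, for $\pi$ of size $\delta\leq1$,
$$
[\theta_\pi(c)-\Id]_r\leq C\delta^N\big(1+\delta^{1/2}\Lambda\big).
$$
\end{lem}

\begin{Dem}
Set $\delta_n=2^{-n}\delta$, $\tau_n=2^{-nN}$, $\pi_n=\pi\circ\dil_{2^{-n}}$ and $Z=\pi[\xi,\eta]$. Write $c_n=\theta_{\pi_n}(c)=\Id+u_n$. By \eqref{EqTop},
\begin{equation}\label{EqUn}
\|u_n-\tau_nZ\|\leq C\delta_n^{N+1},\qquad[u_n]_r\leq C\delta_n^N+C\delta_n^{N+1}/r.
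\end{equation}
In particular, we may assume that $r\leq\delta$.

Since $\sigma=N$ and $i,j<N$, we have $\rho_i,\rho_j\geq\frac12$. The function $\varpi_n(\ep):=\delta_n^i\ep^{\rho_i}+\delta_n^j\ep^{\rho_j}$ therefore satisfies
\begin{equation}\label{EqVarpi}
\varpi_n(\delta_n^N)\leq2\delta_n^N,\qquad\varpi_n(\delta\delta_n^N)\leq2\delta^{1/2}\delta_n^N,\qquad\varpi_n(\delta^N)\leq2^{1-n}\delta^N.
\end{equation}
If $w$ is a word of bounded length in $\xi^{\pm1},\eta^{\pm1}$, then $k=\theta_{\pi_n}(w)-\Id$ satisfies $\|k\|+\|Dk\|\leq C\delta_n$, and $Dk$ has modulus of continuity $C\varpi_n$.

By \eqref{EqSplit}, the map $c_{n-1}$ is a composition of $2^N$ conjugates of $c_n$ by maps $\Id+k_\nu$ of this type. Adding up their displacements gives the exact identity
\begin{equation}\label{EqExact}
u_{n-1}=\sum_{\nu=1}^{2^N}\big(u_n+k_\nu\circ c_n-k_\nu\big)\circ h_\nu,
\end{equation}
where the $h_\nu-\Id$ are of the same type as the $k_\nu$. A first consequence is that
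$$
[u_{n-1}]_r\leq2^N(1+C\delta_n)[u_n]_r+C\delta_n^N.
$$
Let $n_*:=\lceil\log_2(1/r)\rceil$. By \eqref{EqUn} and \eqref{EqRec},
\begin{equation}\label{EqCrude}
[u_{n_*}]_r\leq C\delta_{n_*}^N,\qquad[u_n]_r\leq C\delta_n^N\Lambda\quad(n\leq n_*).
\end{equation}

Now iterate \eqref{EqExact}. It expresses $u_0$ as the sum of
\begin{itemize}
\item $\tau_{n_*}^{-1}$ terms of the form $u_{n_*}\circ H$, whose total contribution to $[u_0]_r$ is at most $C\delta^N$;
\item for each $1\leq n\leq n_*$, a number $\tau_n^{-1}$ of terms of the form $G=(k\circ c_n-k)\circ H$.
\end{itemize}
All the maps $H$ satisfy $\|H-\Id\|+\Lip(H-\Id)\leq C\delta$.

Fix $x,y$ with $|x-y|\leq r$ and set $z:=Z(x)$, so that $|z|\leq C\delta^N$. For a map $F$, write
$$
\Delta F(s):=F(x+sz)-F(y+sz),\qquad s\in[0,2].
$$
As $Du_0$ has modulus $C\varpi_0$, we have $|\Delta u_0(s)-\Delta u_0(0)|\leq Cr\delta^N$. So it is enough to bound $\int_0^1\Delta u_0(s)\,ds$.

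Consider a term $G$ of generation $n$. Set $a=H(x+sz)$ and $b=H(y+sz)$. For $\lambda\in[0,1]$, set
$$
w_\lambda(s)=\lambda a+(1-\lambda)b,\qquad v_\lambda(s)=\lambda u_n(a)+(1-\lambda)u_n(b).
$$
The mean value formula gives
$$
\Delta G(s)=\int_0^1\big\{Dk(w_\lambda+v_\lambda)-Dk(w_\lambda)\big\}(a-b)\,d\lambda+\int_0^1Dk(w_\lambda+v_\lambda)\big(u_n(a)-u_n(b)\big)\,d\lambda.
$$
By \eqref{EqCrude}, the second integral is $O(r\delta_n^{N+1}\Lambda)$. In the first one we make two replacements.

First, $a-b=x-y+O(\delta r)$. Replacing $a-b$ by $x-y$ costs $C\delta r\,\varpi_n(\delta_n^N)\leq Cr\delta\delta_n^N$.

Second, $a$ and $b$ are within $C\delta$ of $x$, and $\Lip Z\leq C\delta^N$. So $v_\lambda=\tau_nz+O(\delta\delta_n^N)$ by \eqref{EqUn}. Since $\Lip(H-\Id)\leq C\delta$, we also have $w_\lambda(s+\tau_n)-w_\lambda(s)=\tau_nz+O(\delta\delta_n^N)$. By \eqref{EqVarpi}, replacing $w_\lambda(s)+v_\lambda(s)$ by $w_\lambda(s+\tau_n)$ costs $Cr\delta^{1/2}\delta_n^N$.

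Thus, for $s\in[0,1]$,
$$
\Delta G(s)=\int_0^1\big\{Dk(w_\lambda(s+\tau_n))-Dk(w_\lambda(s))\big\}(x-y)\,d\lambda+O\big(r\delta_n^N(\delta^{1/2}+\delta_n\Lambda)\big).
$$
The integral over $s\in[0,1]$ of the expression in braces equals
$$
\int_0^{\tau_n}\big\{Dk(w_\lambda(1+s))-Dk(w_\lambda(s))\big\}\,ds,
$$
whose norm is at most $C\tau_n\varpi_n(\delta^N)\leq C2^{-n}\delta_n^N$. Summing over all terms, and using $\tau_n^{-1}\delta_n^N=\delta^N$ and $n_*\leq C\Lambda$, we obtain
$$
|u_0(x)-u_0(y)|\leq Cr\delta^N\Big(1+\sum_{n=1}^{n_*}\big(2^{-n}+\delta^{1/2}+\delta_n\Lambda\big)\Big)\leq Cr\delta^N\big(1+\delta^{1/2}\Lambda\big).
$$
For points further apart than $r$, subdivide the segment joining them.
\end{Dem}

\end{document}
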